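# Colour evolution in central exclusive jet production

Claude

*Autonomous unpublished manuscript*

## Abstract

The Durham predictions for exclusive jets combine the Born colour-singlet amplitude with a Sudakov factor derived for a colourless central state. This omits single logarithms from soft gluons exchanged between the fusing gluons and the jets, which allow a hard scattering in a non-singlet colour state to produce an exclusive event. These logarithms are summed here to all orders, with exact colour and including the Coulomb phases, for narrow gluon and light-quark dijets with a veto on further radiation. For gluon jets the correction is a sum of four exponentials. At typical LHC scales it multiplies the cross section by 1, 2.2 and 20 for jet rapidity separations of 0, 1 and 2. The first-order shift of the planar radiation zero in three-jet production is also derived, together with a leading-logarithmic formula for events selected by rapidity gaps alone.

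## 1 Introduction

In exclusive dijet production,

$$pp\to p+jj+p\,,$$

both protons survive and the momentum that they lose is carried by two jets. This is the principal test of the perturbative theory of central exclusive production (CEP) at high mass. The report of the LHC Forward Physics working group [1] gives parton-level cross sections for it, as well as feasibility studies for the AFP and CT-PPS proton spectrometers.

These predictions rest on the Durham model [2], whose Sudakov factor was established for Higgs production [3]. The same factor is used for jets in SuperChic [4]. Cudell et al. [5] stressed that the single logarithms were not under control for dijets. They also argued that the hard scale should be the jet transverse momentum rather than the dijet mass. Real radiation from the fusing gluons has been included at tree level [4,6,7], and through a parton shower by Lönnblad and Žlebčík [8]. To my knowledge, the virtual exchanges between the initial and final states have not been included.

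Their effect is calculated in this paper. The anomalous dimension that governs them is known from inclusive scattering, as are its eigenvalues [9–11]. The new elements are its role in CEP and the resulting amplitudes. The Durham framework itself is assumed, at leading power and with a perturbative screening gluon. No proof of factorisation for diffractive scattering is attempted.

Section 2 derives the general result, which is evaluated for gluon and quark dijets in Sections 3 and 4. Three-jet production is treated in Section 5. Section 6 considers other event selections and gives an independent check.

## 2 The Sudakov factor for a coloured central system

### Motivation and theory

The Durham amplitude for a central system of mass $M$ is

$$T=\pi^2\int\frac{d^2\mathbf Q_\perp\;\mathcal M}{\mathbf Q_\perp^2(\mathbf Q_\perp-\mathbf p_{1\perp})^2(\mathbf Q_\perp+\mathbf p_{2\perp})^2}\,f_g(x_1,\dots)\,f_g(x_2,\dots)\,. \tag{1}$$

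Here $Q_\perp$ is the transverse momentum of the screening gluon, and $\mathcal M$ is the Born $gg\to X$ amplitude projected onto the colour singlet. The skewed unintegrated densities $f_g$ contain the Sudakov factor, with soft cutoff $1-z>k_\perp/M$ [3].

The fusing gluons will be labelled 1, 2 and the jets 3, 4. With $N=3$ colours, define

$$\Delta=y_3-y_4=2q,\qquad \tau=\tanh q,\qquad w=\ln(2\cosh q)-i\pi ,$$

so that $M=2p_T\cosh q$ and $t,u=-M^2(1\mp\tau)/2$. The logarithms enter through

$$\lambda=\int_{Q_\perp}^{M}\frac{d\mu}{\mu}\frac{\alpha_s(\mu)}{\pi}\simeq\frac{6}{33-2n_f}\ln\frac{\alpha_s(Q_\perp)}{\alpha_s(M)}\,. \tag{2}$$

An event is called exclusive if it satisfies three conditions:

- it contains two jets of radius $R\ll1$;
- outside the jets there is no radiation above a transverse momentum $Q_0\lesssim Q_\perp$;
- the rapidity gaps begin at a fixed distance from the jets.

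All terms $(\alpha_sL)^n$, with $L=\ln(M/Q_\perp)$, will be summed at fixed $\Delta$. Corrections of order $\alpha_s$ at fixed $\alpha_sL$, and of order $R^2$, are neglected.

### Derivation

*Scales above $Q_\perp$.* At these scales the hard subprocess is a vector $|H(\mu)\rangle$ in colour space. Its evolution does not depend on how colour is screened at longer distances. It obeys $d|H\rangle/d\ln\mu=\Gamma|H\rangle$, with [9,11]

$$\Gamma=\frac{\alpha_s}{\pi}\sum_{i<j}\mathbf T_i\!\cdot\!\mathbf T_j\ln\frac{\mu^2}{-s_{ij}}+\sum_i\gamma_i\,. \tag{3}$$

The colour generators satisfy $\sum_i\mathbf T_i=0$, and the $\gamma_i$ are numbers. The invariants are $s_{12}=s_{34}=M^2+i0$, $s_{13}=s_{24}=t$ and $s_{14}=s_{23}=u$.

Let $\mathbf T_s=\mathbf T_1+\mathbf T_2$, $\mathbf T_t=\mathbf T_1+\mathbf T_3$ and $\mathbf T_u=\mathbf T_1+\mathbf T_4$, and let $C_j$ be the Casimir of a jet. The three pairs of terms in (3) then have the colour factors $\mathbf T_{s,t,u}^2-N-C_j$, and $\mathbf T_s^2+\mathbf T_t^2+\mathbf T_u^2=2N+2C_j$. Moreover, $\ln(M^2/|t|)$ and $\ln(M^2/|u|)$ equal $\ln(2\cosh q)\pm q$. It follows that

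$$\Gamma=\Gamma_{\rm in}+\Gamma_{\rm out}-\frac{\alpha_s}{\pi}W,\qquad W=w\,\mathbf T_s^2+q\,(\mathbf T_u^2-\mathbf T_t^2)\,, \tag{4}$$

where

$$\Gamma_{\rm in}=\frac{\alpha_sN}{\pi}\ln\frac{-M^2}{\mu^2}+2\gamma_g,\qquad \Gamma_{\rm out}=\frac{\alpha_sC_j}{\pi}\ln\frac{-M^2}{\mu^2}+2\gamma_j\,.$$

These are the anomalous dimensions for producing a colourless particle by gluon fusion and for its decay to two partons. They are multiples of the identity, and $W$ does not depend on $\mu$. Relative to such a colourless intermediate state, evolution down to $Q_\perp$ therefore replaces the Born vector $|H\rangle$ by $e^{\lambda W}|H\rangle$.

*The scale $Q_\perp$.* In the remaining matrix element, each power of $\alpha_s$ carries at most one power of $L$, which comes from a rapidity integral. Gluons softer than $Q_\perp$ do not resolve the neutral exchanges, and only redistribute colour within the central system. Harder gluons outside the jets are vetoed. Since the protons emerge colourless, the jet pair must leave this scale in a singlet state.

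A gluon far from the jets in rapidity couples to them through $\mathbf T_3+\mathbf T_4$. This operator commutes with $\mathbf T_s^2$ and annihilates the singlet. Such a gluon can neither turn a non-singlet pair into a singlet nor affect a singlet pair.

Either effect therefore requires a gluon that resolves the two jets. Its rapidity range is bounded, so it costs a factor $\alpha_s$ without a logarithm. The same is true of real gluons with $k_\perp\sim Q_\perp$ that pass the veto. To the stated accuracy, only the singlet component of $e^{\lambda W}|H\rangle$ contributes, and it couples to the protons as a colourless particle does.

*The jets.* Radiation inside a narrow jet, or near its edge, sees the rest of the event only through its total colour charge. Its effect, including the non-global logarithms, is one process-independent factor per jet, up to $O(R^2)$ [12]. These factors combine with $\Gamma_{\rm out}$, and with the radiation from the singlet pair below $Q_\perp$, into $P_{\rm veto}$. This is the probability that the two-parton decay of a colourless particle passes the selection.

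### Result

The exclusive cross section is $P_{\rm veto}$ times the cross section obtained from (1), after making the replacement

$$\boxed{\;\mathcal M\to\mathcal M\,\mathcal F,\qquad \mathcal F=\frac{\langle\mathbf 1|e^{\lambda W}|H\rangle}{\langle\mathbf 1|H\rangle}\;} \tag{5}$$

under the integral. Here $\langle\mathbf 1|$ projects onto the singlet. The usual procedure, in which the Durham final state is showered as an isolated singlet, corresponds to $\mathcal F=1$.

To evaluate (5), define $v(\zeta)$ by $[N(\zeta+w)-W]\,v=NH$. Then

$$\mathcal F=e^{N\lambda w}\oint\frac{d\zeta}{2\pi i}\,e^{N\lambda\zeta}f(\zeta),\qquad f=\frac{\langle\mathbf 1|v\rangle}{\langle\mathbf 1|H\rangle}\,, \tag{6}$$

where the contour encloses all the poles.

## 3 Gluon dijet production

### Motivation and theory

Gluon jets dominate the exclusive rate, and are considered first. Let $(12\cdots)$ denote a trace of fundamental generators, normalised so that $(12)=\delta^{a_1a_2}$. A convenient set of colour tensors is

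$$c_s=(1324)+(1423),\quad c_t=(1234)+(1432),\quad c_u=(1243)+(1342),$$

$$d_s=(12)(34),\quad d_t=(13)(24),\quad d_u=(14)(23).$$

For any permutation $(\alpha,\beta,\gamma)$ of $(s,t,u)$, the Fierz identity gives

$$\mathbf T_\alpha^2c_\alpha=2Nc_\alpha+2d_\beta+2d_\gamma,\qquad \mathbf T_\alpha^2c_\beta=Nc_\beta-2d_\alpha,$$

$$\mathbf T_\alpha^2d_\alpha=0,\qquad \mathbf T_\alpha^2d_\beta=2Nd_\beta+c_\alpha-c_\gamma .$$

For every helicity configuration, the Born amplitude is proportional to $M^2c_s+t\,c_t+u\,c_u$. The factor $\mathcal F$ is therefore independent of helicity, and one may take

$$H=c_s+h_tc_t+h_uc_u,\qquad h_{t,u}=-\tfrac12(1\mp\tau).$$

With $v=\sum_\alpha(A_\alpha c_\alpha+B_\alpha d_\alpha)$, the equations for $v$ read

$$\begin{aligned}
N(\zeta-w)A_s&=N+(w-q)B_t+(w+q)B_u,\\
N(\zeta+q)A_t&=Nh_t-2qB_s-(w+q)B_u,\\
N(\zeta-q)A_u&=Nh_u+2qB_s-(w-q)B_t,\\
N(\zeta+w)B_s&=-2(w+q)A_t-2(w-q)A_u,\\
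N(\zeta-w-2q)B_t&=2(w+q)A_s+4qA_u,\\
N(\zeta-w+2q)B_u&=2(w-q)A_s-4qA_t .
\end{aligned} \tag{7}$$

Adding the first three gives $(\zeta-w)A_s+(\zeta+q)A_t+(\zeta-q)A_u=0$. In terms of $m=A_s+A_t+A_u$, the last three then become

$$B_s=\frac{2m}{N}\frac{\zeta-w}{\zeta+w},\qquad B_{t,u}=\frac{2m}{N}\frac{\zeta\pm q}{\zeta-w\mp2q}\,. \tag{8}$$

Set $\epsilon=4/N^2$ and $Z=(\zeta-w)^2-4q^2$. Substituting (8) into the first three equations gives

$$A_s=\frac1{\zeta-w}+\epsilon m\,\frac{w\zeta-3q^2}{Z},\qquad
A_{t,u}=\frac{h_{t,u}}{\zeta\pm q}-\frac{\epsilon m}{2}\,\frac{(w\pm3q)\zeta+w(w\mp5q)}{(\zeta+w)(\zeta-w\pm2q)}\,. \tag{9}$$

The sum of these determines $m$:

$$m=\frac{(\zeta+w)Z}{\mathcal D}\left[\frac1{\zeta-w}-\frac{\zeta+\tau q}{\zeta^2-q^2}\right],\qquad
\mathcal D=(\zeta+w)Z-\epsilon\left[(w^2+3q^2)\zeta+w^3-13wq^2\right].$$

The singlet projection is the contraction with $d_s$,

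$$\frac{\langle d_s|v\rangle}{N^2-1}=(N^2-1)B_s+B_t+B_u+2N(m-A_s)-\frac{2m}{N}\,.$$

For the Born vector this equals $-2N$. Inserting (8) and (9) yields

$$f_g=\frac1{\zeta-w}-\frac{2\mathcal N}{\mathcal D}\left[\frac1{\zeta-w}-\frac{\zeta+\tau q}{\zeta^2-q^2}\right],\qquad
\mathcal N=\zeta Z+\epsilon\left[(3q^2-w^2)\zeta+2wq^2\right]. \tag{10}$$

For $N=3$, both $\mathcal N$ and $\mathcal D$ contain the factor $\zeta-w/3$, and

$$\frac{\mathcal N}{\mathcal D}=\frac{3\zeta^2-5w\zeta-8q^2}{3\zeta^2-2w\zeta-5w^2-16q^2}\,.$$

This ratio equals $1/2$ at $\zeta=w$, so that pole cancels. Four poles remain, at $\zeta=\pm q$ and $\zeta=(w\pm4r)/3$, where $r=\sqrt{w^2+3q^2}$. The residues at $\pm q$ can be read from (10). The other two are then fixed by the large-$\zeta$ expansion

$$f_g=\frac1\zeta+\frac{2\tau q-w}{\zeta^2}+\dots$$

### Results and outlook

The resummed factor for gluon dijets is

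$$\boxed{\;\mathcal F_g=\sum_\pm a_\pm e^{3\lambda(w\pm q)}+e^{4\lambda w}\left[b\cosh4\lambda r+\frac{b'}{r}\sinh4\lambda r\right]\;} \tag{11}$$

with

$$a_\pm=\pm\frac{5q(1\pm\tau)(w\pm q)}{5w^2\pm2wq+13q^2},\qquad b=1-a_+-a_-\,,$$

$$b'=\tfrac32\tau q-w+\tfrac14w(a_++a_-)-\tfrac34q(a_+-a_-)\,.$$

The denominators cannot vanish, because ${\rm Re}\,w>|q|$.

At $\Delta=0$ the singlet is an eigenvector of $W$, and (11) gives $\mathcal F_g=1$. The standard prediction is therefore correct at $90^\circ$. At any other angle a single logarithm is missing already at one loop:

$$\mathcal F_g=1+N\lambda\,\Delta\tanh\frac\Delta2+O(\lambda^2)\,. \tag{12}$$

Equation (12) also settles the choice of scale for this selection. Changing the soft cutoff from $k_\perp/M$ to $k_\perp/\mu_{\rm eff}$ multiplies the amplitude by $(M/\mu_{\rm eff})^{2N\lambda}$. The first-order term is thus reproduced by

$$\mu_{\rm eff}=M\,e^{-q\tanh q}\,. \tag{13}$$

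This equals the Higgs value $M$ [3] at $90^\circ$. At large separation it tends to $p_T$, the scale advocated in [5].

Table 1 gives values of (11) at $\lambda=1/4$. By (2), with $n_f=5$, this corresponds to $\alpha_s(Q_\perp)/\alpha_s(M)\simeq2.6$, that is to $Q_\perp$ of 2–3 GeV and $M$ of a few hundred GeV. The last two columns show that neither the first-order term nor the scale choice (13) is adequate for $\Delta\gtrsim1.5$.

| $\Delta$ | $\mathcal F_g$ | $\lvert\mathcal F_g\rvert^2$ | First order | Scale choice (13) |
|---|---|---|---|---|
| 0 | 1 | 1 | 1 | 1 |
| 0.5 | $1.07-0.17i$ | 1.18 | 1.18 | 1.20 |
| 1 | $1.29-0.73i$ | 2.20 | 1.69 | 2.00 |
| 1.5 | $1.66-1.85i$ | 6.2 | 2.43 | 4.2 |
| 2 | $2.17-3.92i$ | 20 | 3.28 | 9.8 |

*Table 1: The amplitude factor for gluon dijets at $\lambda=1/4$, the resulting cross section factor, and two approximations to the latter.*

The enhancement is relative to a prediction that already includes $P_{\rm veto}$, which falls with $|\Delta|$. In the dijet rest frame each jet has half-angle $R/\cosh q$. The vetoed rapidity range about the jet axis is then $2\ln(2\cosh q/R)$, so that $P_{\rm veto}\propto(\cosh q)^{-4N\lambda}$.

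The $J_z=0$ Born distribution at fixed $M$ is proportional to $\cosh^2\!q\,dq$. At $\lambda=1/4$ the combined weight is therefore $dq/\cosh q$. Simpson's rule applied to Table 1 shows that the rate for $|\Delta|<2$ increases by a factor of about 4. For comparison, the AFP cuts in [1], $p_T>150$ GeV and $M<550$ GeV, admit separations up to 2.4.

## 4 Quark dijet production

### Motivation and theory

Massless quark jets can be treated in the same way. Let $g_1,g_2$ be the fundamental colour matrices of the two gluons, normalised as above, and set

$$e_0=\frac2N\delta^{a_1a_2},\qquad e_S=\{g_1,g_2\}-e_0,\qquad e_A=[g_1,g_2].$$

The eigenvalues of $\mathbf T_s^2$ on these tensors are $0,N,N$. The operator $\mathbf T_u^2-\mathbf T_t^2$ acts as

$$e_0\to N\epsilon\,e_A,\qquad e_S\to N(1-\epsilon)\,e_A,\qquad e_A\to N(2e_0+e_S).$$

The Born amplitude is proportional to $g_1g_2/t+g_2g_1/u$, and hence to $e_0+e_S+\tau e_A$. The components of $v$ obey

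$$(\zeta+w)v_0=1+2qv_A,\qquad \zeta v_S=1+qv_A,\qquad \zeta v_A=\tau+\epsilon qv_0+(1-\epsilon)qv_S .$$

### Results and outlook

Solving for $f_q=v_0$ gives

$$f_q=\frac{\zeta^2+2\tau q\zeta+(1-\epsilon)q^2}{\zeta^2(\zeta+w)-(1+\epsilon)q^2\zeta-(1-\epsilon)q^2w}\,. \tag{14}$$

By (6), $\mathcal F_q$ is a sum of three exponentials. It has the same first-order term (12) as $\mathcal F_g$. As $N\to\infty$ the two agree to all orders, since both (10) and (14) reduce to

$$\frac{\zeta^2+2\tau q\zeta+q^2}{(\zeta+w)(\zeta^2-q^2)}\,.$$

The $J_z=0$ Born amplitude for massless quarks vanishes in every colour state, so these logarithms do not lift the selection rule. Equation (14) corrects the $|J_z|=2$ term of the Durham amplitude. As that term is small, the neglected $O(\alpha_s)$ contributions may matter more here than for gluon jets.

## 5 Three-jet production

### Motivation and theory

The singlet $gg\to ggg$ Born amplitude vanishes on a family of planar configurations [7], which have been proposed as a CEP observable [1,4]. The non-singlet amplitudes need not vanish there, so the zero is sensitive to colour evolution.

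Let $z_j=e^{-y_j+i\phi_j}$, and let $F^j$ be the adjoint generator carrying the colour index of gluon $j$. Up to an overall helicity factor, the Parke–Taylor amplitude in the basis of [13] is

$$H\propto\sum_{(ijk)}\frac{(F^iF^jF^k)_{a_1a_2}}{z_i(z_j-z_i)(z_k-z_j)}\,, \tag{15}$$

summed over permutations of $(345)$. The remaining helicities follow from $z\to\bar z$.

In the singlet projection $\mathbf T_2$ may be replaced by $-\mathbf T_1$. At first order, the initial–initial and final–final terms of (3) give an overall factor. The initial–final terms give $-2\lambda\sum_ny_n\,\mathbf T_1\!\cdot\!\mathbf T_n$, summed over the outgoing gluons. In the term $(ijk)$ of (15) their colour factors are as follows:

- Gluons 1 and $i$ meet at a cubic vertex, so $\mathbf T_1\!\cdot\!\mathbf T_i=-N/2$.
- Gluons 2 and $k$ do likewise, so $\mathbf T_1\!\cdot\!\mathbf T_k\to+N/2$.
- The three factors sum to $-\mathbf T_s^2/2\to0$, so $\mathbf T_1\!\cdot\!\mathbf T_j\to0$.

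Each term is therefore multiplied by $1+N\lambda y_{ik}$, where $y_{ik}=y_i-y_k$. The trace ${\rm Tr}(F^iF^jF^k)$ is totally antisymmetric. With $e^{\eta_{ik}}=z_k/z_i$, the singlet amplitude becomes

$$\mathcal M_3\propto\frac{\sum_{i<k}\left[\cosh\eta_{ik}-1+N\lambda\,y_{ik}\sinh\eta_{ik}\right]+O(\lambda^2)}{(z_3-z_4)(z_4-z_5)(z_5-z_3)}\,. \tag{16}$$

### Results and outlook

Take gluons 3 and 4 at the same azimuth and gluon 5 opposite to them. At $\lambda=0$, the numerator of (16) vanishes when

$$\sinh^2\frac{y_{34}}2=\cosh^2\frac{y_{35}}2+\cosh^2\frac{y_{45}}2\,, \tag{17}$$

which is the condition found in [7].

For planar momenta the correction in (16) is real. It is equivalent to the substitution $y_{ik}\to(1+N\lambda)y_{ik}$ in (17). At this order the zero therefore survives for all helicities, but moves to smaller rapidity separations. Since $N\lambda\simeq3/4$ at the LHC, the shift is large, and higher orders would be needed to locate the dip accurately.

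## 6 Dependence on the event selection

### A general veto at first order

Let gluon 5 in (16) become soft, with $z_5=z$, $z_3=e^{-q}$ and $z_4=-e^{q}$. The Born expression vanishes as $z\to\infty$. It has poles at $z_3$, $z_4$ and $0$, with residues in the ratio $1:-1:-\tau/2$. The emission probability is thus

$$dP=2N\,d\lambda\,\frac{dy\,d\phi}{2\pi}\left|\,j-\frac\tau2\right|^2,\qquad j=\frac{z}{z-z_3}-\frac{z}{z-z_4}\,. \tag{18}$$

An isolated singlet pair would give $|j|^2$ alone.

For $q>0$, the azimuthal average of $j$ is 1 between the jets and 0 outside. The interference term in (18) therefore integrates to $-2N\lambda\tau\Delta$. In a sum over all final states, unitarity requires it to cancel the virtual interference, whatever the colour of the incoming pair. This reproduces (12) from a tree amplitude, without using (3).

If radiation is allowed in a bounded region $U$ containing the jets, the ratio to the Durham prediction with singlet final-state radiation is

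$$K_U=1+2N\lambda\left[\tau\Delta+\int_U\frac{dy\,d\phi}{2\pi}\left(\frac{\tau^2}4-\tau\,{\rm Re}\,j\right)\right]+O(\lambda^2)\,. \tag{19}$$

For two small cones the integral is $O(R^2)$, in agreement with Section 2.

### Selection by rapidity gaps alone

Suppose instead that all radiation is accepted within a rapidity interval of length $Y$ around the jets, with $1\ll Y\ll L$. The leading terms $(\lambda Y)^n$ can be summed using the soft-gluon evolution equation [14].

The emission current is

$$\mathbf J=\mathbf J_1+i\mathbf J_2=\mathbf T_1+\sum_n\mathbf T_n\frac{z}{z-z_n}\,,$$

where $n$ runs over all outgoing partons and $\mathbf J_{1,2}$ are Hermitian. In the two gaps it reduces to $\mathbf T_1$ or $-\mathbf T_2$. Corrections arise only from partons near the edges of the interval, and these lose a power of $Y$. The gaps thus give the Durham Sudakov factor with the interval removed, which is a relative factor $e^{2N\lambda Y}$.

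Within the interval, real and virtual terms combine. The projector $\rho$ onto the incoming singlet evolves upwards from $Q_\perp$ according to

$$\frac{d\rho}{d\lambda}=-\int\frac{dy\,d\phi}{2\pi}\sum_{k=1,2}[\mathbf J_k^c,[\mathbf J_k^c,\rho]]+i\pi[\mathbf T_s^2,\rho]=-Y\,[\mathbf T_1^c,[\mathbf T_1^c,\rho]]\,. \tag{20}$$

The second equality holds because $\rho$ acts only on the incoming colours and commutes with $\mathbf T_s$. The same mechanism produces the Bloch–Nordsieck violating logarithms of electroweak theory [15].

Now regard $\rho$ as an operator on the pair of colour indices of gluon 1 in the amplitude and its conjugate. Initially it is the identity. The double commutator in (20) acts as $2N-2\kappa$, where $\kappa=F^c\otimes F^{c*}$. Including the factor from the gaps, the weight becomes $e^{2\kappa\lambda Y}$.

The Born amplitude is $H\propto(1+\tau)F^3F^4+(1-\tau)F^4F^3$. In its square the uncrossed terms give $\kappa^2$, and the crossed terms give $\kappa^2-N\kappa/2$. Hence

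$$K_Y=\frac{{\rm Tr}\left\{\left[4\kappa^2-(1-\tau^2)N\kappa\right]e^{2\kappa\lambda Y}\right\}}{4\,{\rm Tr}\,\kappa^2}\,.$$

For SU(3) the eigenvalues of $\kappa$ are $3,\tfrac32,0,-1$, with multiplicities $1,16,20,27$. The ratio to the parton-level Durham cross section is therefore

$$K_Y=\frac{(3+\tau^2)\,e^{6\lambda Y}+8(1+\tau^2)\,e^{3\lambda Y}+3(7-3\tau^2)\,e^{-2\lambda Y}}{32}\,. \tag{21}$$

Its first-order term, $\tfrac32\tau^2\lambda Y$, agrees with (19). An increase in rate from unvetoed initial-state radiation also appears in the shower model of [8]. Equation (21) gives the leading soft logarithms in closed form.

## 7 Conclusion

For exclusive jets the Sudakov factor is a matrix in colour space, and the singlet projection must be made at the scale of the screening gluon. Equations (5), (11) and (14) supply the single logarithms that are lost when the projection is made at the hard scale. They introduce no new parameter, and can be inserted directly under the loop integral of existing calculations. For gluon dijets the correction vanishes at $90^\circ$ and reaches an order of magnitude within the acceptance of the forward spectrometers.

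The uncertainties from the survival factor, the gluon density and the infrared region of the loop are not reduced by this calculation, and non-logarithmic corrections remain. The track vetoes studied in [1] cover only part of the region outside the jets, so they are described here only at first order, by (19). No revised event yields are claimed for them. The most direct test is the distribution in $\Delta$ at fixed $M$ under a tight veto, in which the normalisation uncertainties largely cancel.
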